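\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined, ruled, algo2e, algosection]{algorithm2e}
\usepackage{pgfplots}
\pgfplotsset{compat=1.14}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\lmin}{\lambda_{\min}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Distorted Potentials and the Approximability of\\ Two-Stage Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
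We consider the following question: given many monotone submodular functions on one ground set, which $\ell$ elements should be kept so that each function can still find a good feasible solution among them? This is the two-stage submodular maximization problem. The best general guarantee known for it is $(1-e^{-2})/2\approx 0.432$, while the known hardness threshold is $1-e^{-1}$.
We close this gap for both standard versions of the problem, giving polynomial-time algorithms and matching NP-hardness results. If each function may use any $k$ of the kept elements, the optimal ratio is $\rho_k=1-\E[(1-1/k)^{\min(P,k)}]$, where $P$ is Poisson with mean $k$. This is below $1-e^{-1}$ for every $k\ge2$, and is smallest for $k=3$, where it equals $(19-67e^{-3})/27\approx0.580$. If each function must choose an independent set of a matroid, the optimal ratio is $1-e^{-(1-1/e)}\approx0.469$.
Both algorithms are guided by distorted potentials, and both extend to weakly submodular objectives. As an application, we obtain guarantees for dictionary selection that depend only on the smallest sparse eigenvalue of the covariance matrix.
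\end{abstract}

\section{Introduction}
In two-stage submodular maximization, we are given monotone submodular functions $f_1,\dots,f_m$ on a ground set $X$, a budget $\ell$, and a family $\cI_i$ of feasible sets for each function. The goal is to choose $S\subseteq X$ with $|S|\le\ell$ so as to maximize
\[
F(S)=\sum_{i=1}^m\ \max\{f_i(T) : T\subseteq S,\ T\in\cI_i\}.
\]
One may think of $S$ as a catalogue, chosen once, from which each of $m$ users later takes a small selection. Balkanski, Mirzasoleiman, Krause and Singer~\cite{BMKS16} introduced the problem as a combinatorial analogue of dictionary learning, with $\cI_i$ consisting of all sets of size at most $k$. They gave a continuous algorithm whose ratio tends to $1-e^{-1}$ as $k$ grows, and a local search whose ratio is arbitrarily close to $1/2$ when the inner maxima can be computed exactly, as they can for constant $k$. Stan, Zadimoghaddam, Krause and Karbasi~\cite{SZKK17} then showed that their \textsc{ReplacementGreedy} algorithm attains $(1-e^{-2})/2\approx0.432$ for all $k$, and also when the second stage is constrained by a matroid.

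To our knowledge, these remain the best guarantees. The only hardness bound we are aware of is the $1-e^{-1}$ inherited from maximum coverage~\cite{Feige98}. This leaves two questions. Is the second stage free, in the sense that $1-e^{-1}$ is always attainable? If not, what does it cost?

The main obstacle is that $F$ is not submodular, or even weakly submodular (Example~\ref{ex:F}). An algorithm that builds $S$ one element at a time must therefore keep track of the second-stage solutions $T_i$. Each new element that enters $T_i$ either evicts an old one or uses up a free slot. The analysis of \textsc{ReplacementGreedy} pays for evictions out of the current value, and this payment produces the two $2$'s in its guarantee.

\subsection{Our results}
\begin{figure}[t]
\centering
\begin{tikzpicture}
\begin{axis}[xlabel={$k$}, ylabel={Approximation ratio}, xmin=1, xmax=7, ymin=0.4, ymax=0.66,
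  legend cell align=left, legend pos=outer north east, width=8.5cm, height=6cm]
\addplot[domain=1:7,gray,thick] {0.6321};
\addplot[mark=*,thick] coordinates {(1,0.6321) (2,0.5808) (3,0.5802) (4,0.5826) (5,0.5853) (6,0.5878) (7,0.5899)};
\addplot[domain=1:7,dashed,thick] {0.4685};
\addplot[domain=1:7,dotted,thick] {0.4323};
\legend{\small $1-e^{-1}$, \small Cardinality $k$ (Section~\ref{sec:card}), \small All matroids (Section~\ref{sec:matroid}), \small \textsc{ReplacementGreedy}}
\end{axis}
\end{tikzpicture}
\caption{Optimal ratios for two-stage submodular maximization, compared with earlier bounds.}
\label{fig:results}
\end{figure}

We answer both questions (see Figure~\ref{fig:results}). Our starting point is the distorted local search of Thiery and Ward~\cite{TW22}, which builds on that of Filmus and Ward~\cite{FW14}. There, exchanges are judged by a potential that averages the objective over random subsets of the solution, and the total loss from removing elements is controlled by an \emph{upper submodularity ratio} $\beta$, which complements the usual ratio $\gamma$.

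In the two-stage problem we cannot wait for a local optimum, because every new element is charged to the budget $\ell$. Instead, we let the distortion fade as the budget is spent. For matroid constraints (Section~\ref{sec:matroid}), we value $T_i$ by the expectation of $f_i$ on a random $p$-fraction of $T_i$, and raise $p$ from $1/e$ to $1$. The gain from raising $p$ pays for all evictions. The resulting guarantee is
\[
\frac{\gamma^2}{\phi}\bigl(1-e^{-(1-1/e)\phi}\bigr)-\e,\qquad\text{where }\phi=\gamma^2+\beta(1-\gamma).
\]
For submodular functions this is $1-e^{-(1-1/e)}-\e\approx0.469$.

For cardinality constraints (Section~\ref{sec:card}) it is better to avoid evictions, and to use a potential that puts a price on each free slot. The correct price for $f_i$ depends on the value that $f_i$ receives in an optimal solution. There are $m$ such unknown values, which is too many to enumerate. We show that an unsuccessful run with wrong guesses reveals a direction in which to correct them. This gives a deterministic algorithm with guarantee $\rho_k(\gamma)-\e$, where
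\begin{equation}\label{eq:rho}
\rho_k(\gamma)=1-\E\bigl[(1-\gamma/k)^{\min(P,k)}\bigr],\qquad P\sim\mathrm{Poisson}(k).
\end{equation}
We write $\rho_k=\rho_k(1)$. This quantity is at least $\rho_3\approx0.580$ and tends to $1-e^{-1}$ as $k\to\infty$.

In Section~\ref{sec:hard} we prove that, for submodular functions, neither guarantee can be improved unless $\mathrm{P}=\mathrm{NP}$. The cardinality bound is tight for each fixed $k$ separately. In particular, $1-e^{-1}$ is out of reach already for $k=2$, although the second stage can then be solved by enumeration. We make no claim of optimality for $\gamma<1$. Finally, in Section~\ref{sec:dict} we apply both algorithms to dictionary selection.

\subsection{Additional Related Work}
Two-stage maximization has also been studied in streaming and distributed models~\cite{MKZK18} and under several matroid constraints~\cite{YGG21}. Dictionary selection was posed as a combinatorial problem by Krause and Cevher~\cite{KC10}, and analyzed further by Das and Kempe~\cite{DK18} and by Fujii and Soma~\cite{FS18}.

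Several of our tools come from earlier work. Lemma~\ref{lem:exchange} is a single-$p$ version of the exchange argument in~\cite[Section~5]{TW22}. Performing swaps at Poisson times while raising the sampling probability is an idea of Ganz Rozenman, Kulik, Schwartz and Singh~\cite{GKSS26}, who used it for a single submodular function; Fu, Qiao, Tao, Wan and Zhang~\cite{FQTWZ26} study Poisson exchanges for weakly submodular functions. Up to a change of time, each $T_i$ in Section~\ref{sec:matroid} follows the final stretch of such a process, with all $m$ copies driven by one budgeted stream of elements. Greedy algorithms whose objective changes with time appear in~\cite{HFWK19}, and our correction of guesses is online gradient ascent~\cite{Zin03}.

Our reduction follows the template of Feige~\cite{Feige98}. Poisson expectations have appeared as tight thresholds for concave coverage problems~\cite{BFGG20,DMMS20,BFF21}, whose objectives are submodular. Our gadget applies two coverage constructions to the same labels, one deciding which elements a function can use and the other deciding what they cover.

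\section{Preliminaries and Key Definitions}
All set functions are monotone, have $f(\emptyset)=0$, and are given by value oracles. We write $A+e$ and $A-e$ for $A\cup\{e\}$ and $A\setminus\{e\}$, and $f(e|A)=f(A+e)-f(A)$, which is $0$ if $e\in A$. Each $\cI_i$ is the family of independent sets of a matroid, given by an independence oracle. Let $n=|X|\ge\ell$. We fix an optimal set $O$ with $|O|=\ell$, and sets $O_i\subseteq O$ with $O_i\in\cI_i$, such that $\OPT=F(O)=\sum_i f_i(O_i)$. Our algorithms return $S$ together with feasible sets $T_i\subseteq S$, and their guarantees hold for $\sum_i f_i(T_i)$, which is at most $F(S)$.

Following~\cite{DK18,TW22}, we consider the two conditions
\begin{align}
\textstyle\sum_{e\in B\setminus A}f(e|A)&\ \ge\ \gamma\,\bigl(f(B)-f(A)\bigr),\label{eq:gamma}\\
\textstyle\sum_{e\in B\setminus A}f(e|B-e)&\ \le\ \beta\,\bigl(f(B)-f(A)\bigr),\label{eq:beta}
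\end{align}
where $0<\gamma\le1\le\beta$. A function is \emph{$\gamma$-weakly submodular from below} if \eqref{eq:gamma} holds for all $A\subseteq B$, and \emph{$(\gamma,\beta)$-weakly submodular} if \eqref{eq:beta} holds as well. Submodular functions have $\gamma=\beta=1$. These properties do not pass from the functions $f_i$ to $F$.

\begin{example}\label{ex:F}
Let $m=1$ and $k=2$, and let $f_1$ be the coverage function of the sets $a=\{1,2,3\}$, $b=\{4,5,6\}$, $c=\{2,3,4,5\}$ and $d=\{1\}$. Then $F(\{c,d\})=F(\{a,c,d\})=F(\{b,c,d\})=5$, but $F(\{a,b,c,d\})=6$. So $F$ violates \eqref{eq:gamma} for every $\gamma>0$.
\end{example}

We need one fact about matroids. To obtain it, extend $T$ and $T^*$ to bases, take Brualdi's exchange bijection~\cite{Bru69} between them, which fixes their intersection, and replace every image outside $T$ by $\bot$.

\begin{proposition}\label{prop:exchange}
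Let $T$ and $T^*$ be independent sets of a matroid, and let $T-\bot$ denote $T$. There is a map $\pi:T^*\to T\cup\{\bot\}$ such that $T-\pi(o)+o$ is independent for all $o\in T^*$, no element of $T$ has two preimages, and $\pi(o)=o$ for all $o\in T\cap T^*$.
\end{proposition}

\section{Distorted Replacement for Matroid Constraints}\label{sec:matroid}
For $p\in[0,1]$, let $T_p$ contain each element of $T$ independently with probability $p$. The potential of a function $f$ is
\[
g_p(T)=\E[f(T_p)],
\]
and we write $g_{i,p}$ for the potential of $f_i$. Note that $g_p(T)$ is nondecreasing in $p$ and that $g_1=f$. When an element $e$ is added to $S$, the function $f_i$ may move to any of the candidates
\[
\mathcal C_i(e)=\cI_i\cap\bigl(\{T_i,\ T_i+e\}\cup\{T_i-a+e: a\in T_i\}\bigr).
\]
Algorithm~\ref{alg:matroid} chooses the element and the candidates that maximize the total potential. It does not need to know $\gamma$ or $\beta$.

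\begin{algorithm2e}[t]
$\theta\gets1-\e$;\quad $S\gets\emptyset$;\quad $T_i\gets\emptyset$ for all $i$\;
Sample a Poisson process of rate $\ell$ on $[0,\theta]$, and keep at most its first $\ell$ points\;
\ForEach{kept point $s$, in increasing order}{
  $p\gets e^{s-\theta}$\;
  Choose $e\in X$ and $T_i'\in\mathcal C_i(e)$ for all $i$ to maximize $\sum_i g_{i,p}(T_i')$\;
  $S\gets S+e$;\quad $T_i\gets T_i'$ for all $i$\;
}
\Return{$S,T_1,\dots,T_m$}\;
\caption{\textsc{DistortedReplacement}}\label{alg:matroid}
\end{algorithm2e}

\begin{theorem}\label{thm:matroid}
Suppose that every $f_i$ is $(\gamma,\beta)$-weakly submodular, and let $\phi=\gamma^2+\beta(1-\gamma)$. For every fixed $\e>0$, there is a randomized polynomial-time algorithm whose solution satisfies
\[
\E\Bigl[\sum_i f_i(T_i)\Bigr]\ \ge\ \Bigl(\frac{\gamma^2}{\phi}\bigl(1-e^{-(1-1/e)\phi}\bigr)-\e\Bigr)\OPT .
\]
For submodular functions the ratio is $1-e^{-(1-1/e)}-\e$.
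\end{theorem}

The proof rests on the next lemma. Its last term is the cost of the evictions, and it is a derivative with respect to $p$.

\begin{lemma}\label{lem:exchange}
Let $f$ be $(\gamma,\beta)$-weakly submodular, and let $T$, $T^*$ and $\pi$ be as in Proposition~\ref{prop:exchange}. Then
\[
\sum_{o\in T^*}\bigl[g_p(T-\pi(o)+o)-g_p(T)\bigr]\ \ge\ p\bigl(\gamma^2f(T^*)-\phi\,g_p(T)\bigr)-p\,\partial_pg_p(T).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
For $a\in T$ let $d_a=\E[f(a|(T-a)_p)]\ge0$, and let $d_\bot=0$. The expectation defining $g_p$ is multilinear in the inclusion probabilities. Hence $\partial_pg_p(T)=\sum_{a\in T}d_a$, and for $o\in T^*$ and $a=\pi(o)$,
\begin{equation}\label{eq:swap}
g_p(T-a+o)-g_p(T)=p\bigl(\E[f(o|(T-a)_p)]-d_a\bigr).
\end{equation}
(When $a=o$, both sides vanish.) We claim that
\begin{equation}\label{eq:restore}
\E[f(o|(T-a)_p)]\ \ge\ \gamma\,\E[f(o|T_p)]-(1-\gamma)\,p\,d_a .
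\end{equation}
This is clear if $a=\bot$. If $a=o$, the left side is $d_o$ and $\E[f(o|T_p)]=(1-p)d_o$, so it holds again. Otherwise $a\in T$ and $o\notin T$. For $B\subseteq T-a$, applying \eqref{eq:gamma} to the sets $B$ and $B+a+o$ gives
\[
f(o|B)\ \ge\ \gamma f(o|B+a)-(1-\gamma)f(a|B).
\]
Add $p$ times this inequality to $1-p$ times the inequality $f(o|B)\ge\gamma f(o|B)$, and take the expectation over $B=(T-a)_p$. The result is \eqref{eq:restore}.

We now bound the two terms of \eqref{eq:restore} after summation. By \eqref{eq:gamma} and monotonicity,
\[
\sum_{o\in T^*}\E[f(o|T_p)]\ \ge\ \gamma\bigl(f(T^*)-g_p(T)\bigr).
\]
By \eqref{eq:beta} with $A=\emptyset$ and $B=T_p$,
\[
p\sum_{a\in T}d_a=\E\Bigl[\sum_{a\in T_p}f(a|T_p-a)\Bigr]\ \le\ \beta\,g_p(T).
\]
No element of $T$ has two preimages under $\pi$, so $\sum_o d_{\pi(o)}\le\sum_{a\in T}d_a$. Summing \eqref{eq:restore} over $o$ therefore gives $\sum_o\E[f(o|(T-\pi(o))_p)]\ge\gamma^2f(T^*)-\phi\,g_p(T)$, and summing \eqref{eq:swap} completes the proof.
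\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Assume $\e<1$. If $\ell<\e^{-3}$, we solve the instance exactly by enumerating all sets $S$ and all of their subsets. Otherwise we run Algorithm~\ref{alg:matroid}, estimating the potentials by sampling. In Appendix~\ref{sec:sampling} we show that, in expectation, each step then falls short of the best choice by at most $3\e\,\OPT/\ell$.

Let $p(s)=e^{s-\theta}$, and let $\Phi(s)=\sum_ig_{i,p(s)}(T_i)$ for the sets $T_i$ held at time $s$. Then $\Phi(0)=0$, and $\Phi(\theta)$ is the value of the output. Since $p'=p$, between points of the process $\Phi$ grows at rate
\[
D(s)=p(s)\sum_i\partial_pg_{i,p(s)}(T_i)\ \ge\ 0 .
\]

Suppose that a kept point occurs at time $s$. Let $\pi_i$ be the map of Proposition~\ref{prop:exchange} for $T_i$ and $O_i$. For each $o\in O$, one available choice is to take $e=o$, replace $T_i$ by $T_i-\pi_i(o)+o$ whenever $o\in O_i$, and leave the other sets unchanged. The best choice is at least as good as the average of these $\ell$ choices. By Lemma~\ref{lem:exchange}, the expected jump of $\Phi$ is thus at least
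\[
\frac1\ell\Bigl(p(s)\bigl(\gamma^2\OPT-\phi\,\Phi(s)\bigr)-D(s)-3\e\,\OPT\Bigr).
\]
As long as fewer than $\ell$ points have occurred, jumps occur at rate $\ell$. The terms $D(s)$ then cancel, and the expected rate of change of $\Phi$ is at least $p(s)(\gamma^2\OPT-\phi\,\Phi(s))-3\e\,\OPT$. Once $\ell$ points have occurred, the rate is $D(s)\ge0\ge p(s)(\gamma^2\OPT-\phi\,\Phi(s))-\OPT$. The total number of points has mean and variance $(1-\e)\ell$, so by Chebyshev's inequality this second case has probability at most $1/(\e^2\ell)\le\e$. Hence $\Psi(s)=\E[\Phi(s)]$ satisfies
\[
\Psi'(s)\ \ge\ p(s)\bigl(\gamma^2\OPT-\phi\,\Psi(s)\bigr)-4\e\,\OPT .
\]
Let $x(s)=\int_0^sp(u)\,du$. Multiplying by $e^{\phi x(s)}$ and integrating over $[0,\theta]$ yields
\[
\Psi(\theta)\ \ge\ \frac{\gamma^2}{\phi}\bigl(1-e^{-\phi x(\theta)}\bigr)\OPT-4\e\,\OPT .
\]
Finally, $x(\theta)=1-e^{-\theta}\ge1-1/e-\e$, and $x\mapsto\frac{\gamma^2}{\phi}(1-e^{-\phi x})$ is increasing and $1$-Lipschitz for $x\ge0$. The total error is at most $5\e\,\OPT$, and rescaling $\e$ proves the theorem.
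\end{proof}

\section{Distorted Greedy for Cardinality Constraints}\label{sec:card}
We now suppose that $\cI_i=\{T:|T|\le k\}$ for every $i$, where $k\le\ell$. By monotonicity we may assume that $|O_i|=k$. We write $z_i^*=f_i(O_i)$.

\begin{theorem}\label{thm:card}
Suppose that every $f_i$ is $\gamma$-weakly submodular from below. There is a deterministic algorithm, running in time polynomial in $n$, $m$ and $1/\e$, whose solution satisfies $\sum_if_i(T_i)\ge(\rho_k(\gamma)-\e)\OPT$.
\end{theorem}

We first assume that $\gamma$ is known, and set $q=1-\gamma/k$. A uniformly random element of $O$ lies in $O_i$ with probability $k/\ell$. When it does, adding it to $T_i$ multiplies the gap $z_i^*-f_i(T_i)$ by at most $q$ on average. This suggests the following coefficients, for $0\le t\le\ell$ and $0\le j\le k$:
\[
a_t(j)=\E\bigl[q^{\min(B_t,\,k-j)}\bigr],\qquad B_t\sim\Bin(\ell-t,\,k/\ell),
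\]
with the convention $0^0=1$. Thus $a_t(j)$ is the fraction of the gap that we expect to remain at the end, if $t$ rounds have passed and $j$ slots have been used. These coefficients lie in $[0,1]$, and $a_\ell(j)=a_t(k)=1$. Conditioning on the first trial of $B_t$ gives
\begin{equation}\label{eq:rec}
a_t(j)=\Bigl(1-\frac k\ell\Bigr)a_{t+1}(j)+\frac k\ell\,q\,a_{t+1}(j+1)\qquad\text{for }t<\ell,\ j<k.
\end{equation}
Given a vector $z\in\mathbb R^m$ of guesses for $z^*$, the potential of $f_i$ is
\[
h_{i,t}(T,j)=z_i-a_t(j)\bigl(z_i-f_i(T)\bigr).
\]
Algorithm~\ref{alg:card} is greedy with respect to these potentials. It counts used slots with a separate variable $j_i\ge|T_i|$, so that accepting an element already in $T_i$ needs no special treatment. It also returns a vector $c\in[0,1]^m$, which measures how sensitive the run was to each guess.

\begin{algorithm2e}[t]
$S\gets\emptyset$;\quad $(T_i,j_i,c_i)\gets(\emptyset,0,0)$ for all $i$\;
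\For{$t=0,1,\dots,\ell-1$}{
  $J\gets\{i: j_i<k\}$\;
  $c_i\gets c_i+\frac{\gamma}{\ell}\,a_{t+1}(j_i+1)$ for all $i\in J$\;
  $\Delta_i(e)\gets\max\bigl\{0,\ h_{i,t+1}(T_i+e,j_i+1)-h_{i,t+1}(T_i,j_i)\bigr\}$ for all $i\in J$, $e\in X$\;
  Choose $e\in X$ to maximize $\sum_{i\in J}\Delta_i(e)$, and set $S\gets S+e$\;
  $(T_i,j_i)\gets(T_i+e,\,j_i+1)$ for all $i\in J$ with $\Delta_i(e)>0$\;
}
\Return{$S,T_1,\dots,T_m$ and $c$}\;
\caption{$\textsc{TargetedGreedy}(z)$}\label{alg:card}
\end{algorithm2e}

\begin{lemma}\label{lem:card}
Let $\hat\rho=1-a_0(0)$. For every $z\in\mathbb R^m$, the output of Algorithm~\ref{alg:card} satisfies
\[
\sum_if_i(T_i)\ \ge\ \hat\rho\cdot\OPT+\sum_i(\hat\rho-c_i)(z_i-z_i^*).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:card}]
Let $H_t=\sum_ih_{i,t}(T_i,j_i)$ for the state after $t$ rounds. Then $H_0=\hat\rho\sum_iz_i$ and $H_\ell=\sum_if_i(T_i)$. In round $t$ the algorithm maximizes $H_{t+1}$ over all choices of an element and of a subset of $J$ that accepts it. So $H_{t+1}$ is at least its expected value under the following rule: pick $o\in O$ uniformly, and let $i\in J$ accept $o$ exactly when $o\in O_i$.

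Consider $i\in J$, and let $(T,j)$ be its state before the round. By \eqref{eq:gamma} and monotonicity, $\sum_{o\in O_i}f_i(o|T)\ge\gamma(z_i^*-f_i(T))$. Therefore
\[
\frac1k\sum_{o\in O_i}\bigl(z_i-f_i(T+o)\bigr)\ \le\ q\bigl(z_i-f_i(T)\bigr)+\frac\gamma k\,(z_i-z_i^*).
\]
Since $o\in O_i$ with probability $k/\ell$, the expected new potential of $f_i$ is at least
\[
z_i-\Bigl[\Bigl(1-\frac k\ell\Bigr)a_{t+1}(j)+\frac k\ell\,q\,a_{t+1}(j+1)\Bigr]\bigl(z_i-f_i(T)\bigr)-\frac\gamma\ell\,a_{t+1}(j+1)(z_i-z_i^*).
\]
By \eqref{eq:rec}, this equals $h_{i,t}(T,j)$ minus $z_i-z_i^*$ times the increment of $c_i$ in this round. For $i\notin J$, the potential equals $f_i(T_i)$ both before and after the round, and $c_i$ does not change. Summing over all $i$ and $t$ gives
\[
H_\ell\ \ge\ \hat\rho\sum_iz_i-\sum_ic_i(z_i-z_i^*).
\]
This is the claim, because $\sum_iz_i^*=\OPT$.
\end{proof}

The vector $u$ with entries $u_i=\hat\rho-c_i$ is known after each run. By Lemma~\ref{lem:card}, if the run has value below $\hat\rho\cdot\OPT$, then $\langle u,z^*-z\rangle>0$. A small step from $z$ in direction $u$ therefore brings the guesses closer to $z^*$.

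\begin{proof}[Proof of Theorem~\ref{thm:card}]
Let $L=\max_{i,e}f_i(\{e\})$. By \eqref{eq:gamma} with $A=\emptyset$, we have $L\le\OPT\le kmL/\gamma$, so we may assume that $L>0$. Set
\[
\eta=\frac{\e L}{m},\qquad R=\Bigl\lceil\frac{km^2}{\gamma\e^2}\Bigr\rceil,\qquad z^1=0 .
\]
For $r=1,\dots,R$, run Algorithm~\ref{alg:card} on $z^r$, let $u^r\in[-1,1]^m$ be the vector just described, and set $z^{r+1}=z^r+\eta u^r$. We return the best of the $R$ solutions. In the Euclidean norm,
\[
\|z^{r+1}-z^*\|^2\ \le\ \|z^r-z^*\|^2+2\eta\langle u^r,z^r-z^*\rangle+\eta^2m .
\]
Summing over $r$ and using $\|z^*\|\le\OPT$, we get
\[
\frac1R\sum_{r=1}^R\langle u^r,z^r-z^*\rangle\ \ge\ -\frac{\OPT^2}{2\eta R}-\frac{\eta m}{2}\ \ge\ -\e\,\OPT .
\]
By Lemma~\ref{lem:card}, the average value of the solutions is at least $(\hat\rho-\e)\OPT$. Lemma~\ref{lem:rho} in Appendix~\ref{sec:rho} shows that $\hat\rho\ge\rho_k(\gamma)$.

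It remains to remove the assumption that $\gamma$ is known. We run the procedure for every $\gamma'\in\{1/G,2/G,\dots,1\}$, where $G=\lceil1/\e\rceil$, and keep the best solution. Every run returns a feasible solution and takes polynomial time. The analysis applies to all $\gamma'\le\gamma$. By Lemma~\ref{lem:rho}, $\rho_k(\cdot)$ is $1$-Lipschitz and vanishes at $0$, so rounding $\gamma$ down to a multiple of $1/G$ loses at most $\e$. Rescaling $\e$ completes the proof.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}
We now show that the ratios of the previous two sections are optimal for submodular functions. The result holds even for algorithms that only return $S$, or only estimate $\OPT$.

\begin{theorem}\label{thm:hard}
For every $\e>0$, the following problems are NP-hard, even when every $f_i$ is an explicitly given coverage function:
\begin{enumerate}
\item for each fixed $k\ge1$, approximating $\OPT$ within $\rho_k+\e$ when every $\cI_i$ is the cardinality constraint $|T|\le k$;
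\item approximating $\OPT$ within $1-e^{-(1-1/e)}+\e$ when all the $\cI_i$ are the same partition matroid, of constant rank.
\end{enumerate}
\end{theorem}

We reduce from \textsc{Label Cover}. An instance consists of a biregular bipartite graph with sides $U$ and $V$, alphabets $\Gamma$ and $\Lambda$, and a map $\psi_{uv}:\Gamma\to\Lambda$ for each edge $uv$. A labeling assigns $\alpha(u)\in\Gamma$ to each $u\in U$ and $\lambda(v)\in\Lambda$ to each $v\in V$. It satisfies the edge $uv$ if $\psi_{uv}(\alpha(u))=\lambda(v)$.

\begin{theorem}[\cite{ALMSS98,Raz98}; see~\cite{Feige98} for regularity]\label{thm:lc}
For every $\delta>0$ there are finite alphabets $\Gamma$ and $\Lambda$ for which it is NP-hard to distinguish instances in which some labeling satisfies all edges from instances in which every labeling satisfies at most a $\delta$ fraction of the edges.
\end{theorem}

Fix constants $k$ and $h$. We call the $w=kh$ pairs in $W=[k]\times[h]$ \emph{positions}. The ground set and the budget are
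\[
X=W\times U\times\Gamma,\qquad \ell=w|U| .
\]
There is one function for each \emph{test}. A test consists of a vertex $v\in V$, a neighbor $u_x$ of $v$ for each position $x\in W$, and a map $\tau:\Lambda\to[h]$. In a uniformly random test, $v$ is uniform, the $u_x$ are independent uniform neighbors of $v$, and $\tau$ is uniform and independent of them. By biregularity, each $u_x$ is uniform on $U$.

Consider a test and an element $e=(x,u,\alpha)$ with $x=(j,b)$. We say that $e$ is \emph{active} if $u=u_x$, and in this case its \emph{label} is $\lambda_e=\psi_{uv}(\alpha)$. An active element is \emph{live} if $\tau(\lambda_e)=b$. A live element covers the set
\[
\{y\in[k]^\Lambda: y_{\lambda_e}=j\},
\]
and all other elements cover nothing. The function of the test maps $T\subseteq X$ to the fraction of $[k]^\Lambda$ covered by $T$. The number $m$ of tests is polynomial in the size of the graph, and $[k]^\Lambda$ has constant size.

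For part~1 we impose $|T|\le k$. For part~2 we allow at most one element for each value of the coordinate $j\in[k]$.

We say that a test \emph{collides} for $S$ if two active elements of $S$ have different positions and the same label. This does not depend on $\tau$.

\begin{lemma}\label{lem:collide}
Suppose that every labeling satisfies at most a $\delta$ fraction of the edges, and let $|S|\le\ell$. For every $D\ge1$, a random test collides for $S$ with probability at most $w/D+w^2D^2\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:collide}]
Let $S_{x,u}=\{\alpha:(x,u,\alpha)\in S\}$. Then $\sum_x\E|S_{x,u_x}|=|S|/|U|\le w$. By Markov's inequality, the probability that some list $S_{x,u_x}$ has more than $D$ entries is at most $w/D$.

Now fix positions $x\ne x'$. Let $\xi$ be the probability that $S_{x,u_x}$ and $S_{x',u_{x'}}$ both have at most $D$ entries and yield a common label. We define a random labeling. For each $u$, choose $\alpha(u)$ uniformly from $S_{x,u}$. For each $v$, choose a uniform neighbor $u'$ and a uniform $\alpha'\in S_{x',u'}$, and set $\lambda(v)=\psi_{u'v}(\alpha')$. Empty lists are replaced by arbitrary symbols. For a uniform edge $uv$, the triple $(v,u,u')$ is distributed as $(v,u_x,u_{x'})$. So this labeling satisfies at least a $\xi/D^2$ fraction of the edges in expectation, and $\xi\le D^2\delta$. A union bound over pairs of positions finishes the proof.
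\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose first that some labeling satisfies all edges, and let $S=\{(x,u,\alpha(u)):x\in W,\ u\in U\}$. In every test, $S$ has one active element at each position, and all of them have label $\lambda(v)$. The live ones are those with $b=\tau(\lambda(v))$, so there is exactly one for each $j\in[k]$. These $k$ elements are feasible for both constraints and cover all of $[k]^\Lambda$. Hence $\OPT=m$.

Suppose next that every labeling satisfies at most a $\delta$ fraction of the edges. Fix $S$ with $|S|\le\ell$, and let $\zeta=w/D+w^2D^2\delta$. For a random test, let $N_j$ be the number of active elements of $S$ with coordinate $j$, and let $N=\sum_jN_j$. As above, $\E[N]\le w$.

Condition on $v$ and the vertices $u_x$, and suppose that the test does not collide. Active elements of $S$ with the same label then have the same position, so they are live together and cover the same set. Distinct labels are live independently, each with probability $1/h$. Distinct labels also refer to distinct coordinates of $[k]^\Lambda$. Consequently, a set $T\subseteq S$ whose live elements have $r$ distinct labels has value exactly $1-(1-1/k)^r$.

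For part~1, $r$ is at most $k$ and at most the number of live labels. The conditional expectation of the best value is therefore at most $\omega(N)$, where
\[
\omega(N)=\E\bigl[\chi(\Bin(N,1/h))\bigr],\qquad \chi(r)=1-(1-1/k)^{\min(r,k)} .
\]
The increments $\chi(r+1)-\chi(r)$ are nonnegative and nonincreasing. The increment $\omega(N+1)-\omega(N)$ is $1/h$ times the expected increment of $\chi$ at $\Bin(N,1/h)$, so $\omega$ is nondecreasing and concave on the integers. Colliding tests have value at most $1$. Lemma~\ref{lem:collide} and Jensen's inequality now give
\[
F(S)/m\ \le\ \zeta+\omega(kh).
\]
As $h\to\infty$, the distribution $\Bin(kh,1/h)$ converges to $\mathrm{Poisson}(k)$, and so $\omega(kh)\to\rho_k$.

For part~2, take $k\ge2$. Let $Y$ be the number of values $j$ for which $S$ has a live element with coordinate $j$, and put $Y=0$ if the test collides. In a test that does not collide, every feasible $T$ has $r\le Y$. By Jensen's inequality and $\sum_j\E[N_j]\le kh$,
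\[
\E[Y]\ \le\ \sum_{j=1}^k\E\bigl[1-(1-1/h)^{N_j}\bigr]\ \le\ k\bigl(1-(1-1/h)^h\bigr).
\]
Applying Jensen's inequality once more,
\[
F(S)/m\ \le\ \zeta+1-(1-1/k)^{k(1-(1-1/h)^h)} .
\]
As $h,k\to\infty$, the right side tends to $\zeta+1-e^{-(1-1/e)}$.

In both cases, we first choose $h$ (and, for part~2, $k$) so that the error in the limit is below $\e/2$. We then choose $D$, and finally $\delta$, so that $\zeta<\e/2$. The theorem follows from Theorem~\ref{thm:lc}.
\end{proof}

\section{Dictionary Selection}\label{sec:dict}
In dictionary selection, $X$ is a set of predictor variables of unit variance with covariance matrix $C$, and $Z_1,\dots,Z_m$ are target variables. The function $f_i(T)$ is the squared multiple correlation $R^2_{Z_i,T}$. We must choose $\ell$ predictors such that each target is explained well by at most $k$ of them.

Let $\lmin(C,s)$ be the smallest eigenvalue of any principal submatrix of $C$ of order at most $s$. Das and Kempe~\cite{DK18} proved that the $R^2$ objective satisfies \eqref{eq:gamma} with $\gamma=\lmin(C,|B|)$. Thiery and Ward~\cite[Theorem~3.1]{TW22} proved that it satisfies \eqref{eq:beta} with $\beta=1/\lmin(C,|B|)$. When all feasible sets have at most $k$ elements, our proofs use these inequalities only for $|B|\le2k$. Together with Lemma~\ref{lem:rho}, this gives the following.

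\begin{corollary}
Let $\lambda=\lmin(C,2k)>0$ and fix $\e>0$. Dictionary selection can be approximated in polynomial time within $\rho_k(\lambda)-\e$, where
\[
\rho_k(\lambda)\ \ge\ \max\Bigl\{0.58\,\lambda,\ \ 1-e^{-\lambda}\Bigl(1+\frac{\lambda}{\sqrt{2\pi k}}\Bigr)\Bigr\}.
\]
If the predictors of each target must be independent in a matroid of rank at most $k$, the ratio $\frac{\lambda^2}{\phi}(1-e^{-(1-1/e)\phi})-\e$ is attainable in expectation, where $\phi=\lambda^2+\lambda^{-1}-1$.
\end{corollary}

The guarantees of~\cite{DK18,FS18} also depend on a largest sparse eigenvalue or a restricted smoothness parameter, and ours do not. For large $k$, our first bound approaches the guarantee $1-e^{-\lambda}$ of forward regression for a single target~\cite{DK18}.

\section{Conclusion}
We have determined the approximability of two-stage submodular maximization. The optimal ratio is $\rho_k$ when each function selects $k$ elements, and $1-e^{-(1-1/e)}$ when each selects an independent set of a matroid. In both cases it is reached, up to $\e$, by making locally best choices with respect to a potential whose distortion vanishes as the budget runs out. Some questions remain:
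\begin{itemize}
\item Are the same ratios attainable when $S$ itself must be independent in a matroid?
\item What is the optimal ratio for a given family of second-stage matroids, such as graphic matroids?
\item What are the optimal ratios for weakly submodular functions?
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45(3), 1998.
\bibitem{BMKS16} E.~Balkanski, B.~Mirzasoleiman, A.~Krause, and Y.~Singer. Learning sparse combinatorial representations via two-stage submodular maximization. In \emph{ICML}, 2016.
\bibitem{BFF21} S.~Barman, O.~Fawzi, and P.~Ferm\'e. Tight approximation guarantees for concave coverage problems. In \emph{STACS}, 2021.
\bibitem{BFGG20} S.~Barman, O.~Fawzi, S.~Ghoshal, and E.~G\"urp{\i}nar. Tight approximation bounds for maximum multi-coverage. In \emph{IPCO}, 2020.
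\bibitem{Bru69} R.~A. Brualdi. Comments on bases in dependence structures. \emph{Bull. Austral. Math. Soc.}, 1(2), 1969.
\bibitem{DK18} A.~Das and D.~Kempe. Approximate submodularity and its applications: subset selection, sparse approximation and dictionary selection. \emph{J. Mach. Learn. Res.}, 19, 2018.
\bibitem{DMMS20} S.~Dudycz, P.~Manurangsi, J.~Marcinkowski, and K.~Sornat. Tight approximation for proportional approval voting. In \emph{IJCAI}, 2020.
\bibitem{Feige98} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45(4), 1998.
\bibitem{FW14} Y.~Filmus and J.~Ward. Monotone submodular maximization over a matroid via non-oblivious local search. \emph{SIAM J. Comput.}, 43(2), 2014.
\bibitem{FQTWZ26} S.~Fu, Y.~Qiao, D.~Tao, Z.~Wan, and Q.~Zhang. Poisson exchange beyond submodularity: effective approximation algorithms for offline and online subset selection over matroids. arXiv:2609.24569, 2026.
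\bibitem{FS18} K.~Fujii and T.~Soma. Fast greedy algorithms for dictionary selection with generalized sparsity constraints. In \emph{NeurIPS}, 2018.
\bibitem{GKSS26} A.~Ganz Rozenman, A.~Kulik, R.~Schwartz, and M.~Singh. A Poisson process for submodular maximization. 2026.
\bibitem{HFWK19} C.~Harshaw, M.~Feldman, J.~Ward, and A.~Karbasi. Submodular maximization beyond non-negativity: guarantees, fast algorithms, and applications. In \emph{ICML}, 2019.
\bibitem{KC10} A.~Krause and V.~Cevher. Submodular dictionary selection for sparse representation. In \emph{ICML}, 2010.
\bibitem{MKZK18} M.~Mitrovic, E.~Kazemi, M.~Zadimoghaddam, and A.~Karbasi. Data summarization at scale: a two-stage submodular approach. In \emph{ICML}, 2018.
\bibitem{Raz98} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27(3), 1998.
\bibitem{SZKK17} S.~Stan, M.~Zadimoghaddam, A.~Krause, and A.~Karbasi. Probabilistic submodular maximization in sub-linear time. In \emph{ICML}, 2017.
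\bibitem{TW22} T.~Thiery and J.~Ward. Two-sided weak submodularity for matroid constrained optimization and regression. In \emph{COLT}, 2022. Preprint on arXiv, 2021.
\bibitem{YGG21} R.~Yang, S.~Gu, C.~Gao, W.~Wu, H.~Wang, and D.~Xu. A constrained two-stage submodular maximization. \emph{Theoret. Comput. Sci.}, 853, 2021.
\bibitem{Zin03} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.
\end{thebibliography}

\appendix

\section{Properties of $\rho_k$}\label{sec:rho}
\begin{lemma}\label{lem:rho}
The quantities defined in \eqref{eq:rho} have the following properties.
\begin{enumerate}
\item For all $\ell\ge k$, the number $\hat\rho$ of Lemma~\ref{lem:card} satisfies $\hat\rho\ge\rho_k(\gamma)$.
\item On $[0,1]$, the function $\rho_k(\cdot)$ is $1$-Lipschitz, vanishes at $0$, and satisfies $\rho_k(\gamma)\ge\gamma\rho_k$.
\item $1-e^{-\gamma}\bigl(1+\gamma/\sqrt{2\pi k}\bigr)\le\rho_k(\gamma)\le1-e^{-\gamma}$. Moreover, $\rho_k<1-e^{-1}$ for $k\ge2$.
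\item $\min_k\rho_k=\rho_3=(19-67e^{-3})/27>0.58$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
Let $q=1-\gamma/k$. For the first claim, note that $j\mapsto q^{\min(j,k)}$ is convex on the nonnegative integers. Any such convex function $\varphi$ satisfies $\varphi(j)\ge\varphi(0)+j(\varphi(1)-\varphi(0))$. So replacing a Bernoulli variable by a Poisson variable with the same mean cannot decrease the expectation of $\varphi$. Applying this to the $\ell$ summands of $B_0$, one at a time, gives $a_0(0)\le\E[q^{\min(P,k)}]$.

For the second claim, each function $\gamma\mapsto1-(1-\gamma/k)^j$ with $0\le j\le k$ is concave, vanishes at $0$, and has derivative in $[0,1]$. The function $\rho_k(\cdot)$ is an average of these.

For the third claim, we use the identity
\[
q^{\min(P,k)}=q^P+q^k\bigl(1-q^{(P-k)^+}\bigr).
\]
The first term has expectation $e^{-\gamma}$. The second is nonnegative, and has positive expectation when $0<q<1$. It is also at most $e^{-\gamma}\frac\gamma k(P-k)^+$. By Stirling's formula, $\E[(P-k)^+]=k\Pr[P=k]\le k/\sqrt{2\pi k}$, which gives the lower bound.

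For the last claim, the third one gives $\rho_k>0.5802$ for all $k\ge8$. For smaller $k$ we evaluate
\[
\rho_k=1-e^{-k}\sum_{j<k}\frac{(k-1)^j}{j!}-\Bigl(1-\frac1k\Bigr)^k\Bigl(1-e^{-k}\sum_{j<k}\frac{k^j}{j!}\Bigr).
\]
To five decimal places, the values for $k=1,\dots,7$ are $0.63212$, $0.58083$, $0.58016$, $0.58264$, $0.58532$, $0.58776$ and $0.58990$.
\end{proof}

\section{Estimating $g_p$ from samples}\label{sec:sampling}
Here we justify the error bound used in the proof of Theorem~\ref{thm:matroid}. A step of Algorithm~\ref{alg:matroid} involves at most $Q=nm(\ell+2)$ candidates $T_i'\in\mathcal C_i(e)$. We estimate each value $g_{i,p}(T_i')$ by averaging $f_i$ over
\[
\Bigl\lceil(\ell m/\e)^2\ln(2\ell Q/\e)\Bigr\rceil
\]
fresh samples of $(T_i')_p$, and maximize the sum of the estimates. Once $e$ is fixed, the maximization is carried out separately for each $i$, so a step takes polynomial time.

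Each candidate is a feasible subset of $S+e$, and $|S+e|\le\ell$. Hence every sampled value, and every total $\sum_ig_{i,p}(T_i')$, lies in $[0,\OPT]$. By Hoeffding's inequality and a union bound, with probability at least $1-\e/\ell$ all $Q$ estimates are within $\e\,\OPT/(\ell m)$ of their true values. In that case the chosen total is within $2\e\,\OPT/\ell$ of the best one. Otherwise it is within $\OPT$. The expected shortfall is therefore at most $3\e\,\OPT/\ell$, as required.

\end{document}
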